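\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\osc}{osc}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\overline{\Omega}}
\newcommand{\Oms}{\overline{\Omega^*}}
\newcommand{\udot}{\dot{u}}
\newcommand{\MA}{\mathrm{MA}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{The parabolic flow toward optimal transport\\ with rough densities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the parabolic optimal transport flow on domains with boundary, under the weak Ma--Trudinger--Wang condition. For measurable densities, which may vanish like powers of the distance to the boundary, the flow has H\"older continuous gradient and time derivative and converges exponentially. For smooth costs and positive Dini continuous densities it is classical and converges in $C^2$. No weaker modulus of continuity suffices for this.
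\end{abstract}

\section{Introduction}
Let $\mu=f\,dx$ and $\mu^*=g\,dy$ be probability measures on bounded domains $\Omega,\Omega^*\subset\R^n$, and let $c$ be a cost function. An optimal map maximizes $\int c(x,T(x))\,d\mu$ among the maps $T$ that push $\mu$ to $\mu^*$. It is generated by a potential $u$ through $\nabla u(x)=\nabla_xc(x,T(x))$, and $u$ is a weak solution of
\begin{equation}\label{ell}
\det(\nabla^2u-A(x,\nabla u))=B(x,\nabla u),\qquad T(\Omega)=\Omega^*,
\end{equation}
with $A$ and $B$ as in Section~\ref{s:prelim}. Kitagawa \cite{K} proved that the flow
\begin{equation}\label{flow}
\begin{cases}
\udot=\log\det(\nabla^2u-A(x,\nabla u))-\log B(x,\nabla u),\\
T(\Omega,t)=\Omega^*,\qquad u|_{t=0}=u_0
\end{cases}
\end{equation}
has a classical solution for all time, converging in $C^2$ to a solution of \eqref{ell}, under the conditions of Trudinger and Wang \cite{TW} on the cost and the domains. Abedin and Kitagawa showed that the convergence is exponential \cite{AK1}, and treated perturbations of such costs \cite{AK2}. For closed manifolds see \cite{KSW,Be}. These results assume that the densities are smooth and positive. The second derivative estimate behind them is obtained by differentiating the equation twice.

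Much less is needed for \eqref{ell}. For the quadratic cost, the potential is $C^{1,\gamma}$ up to the boundary for bounded or doubling densities \cite{Ca,JS}, and $C^{2,\alpha}$ for H\"older densities \cite{Ca,CLW,CT}. For general costs there are interior results in \cite{LTW,FKM,GK}, and Hong and Wang \cite{HW} obtain boundary $C^{2,\alpha}$ estimates under the strong form of the condition of \cite{MTW}. According to \cite{JLLS}, recent work of Li, Wang and Wang, which we have not seen and do not use, gives global Sobolev and H\"older estimates under the weak form.

In this paper we remove the smoothness of the densities from the parabolic theorem. The flow exists, is $C^{1,\gamma}$ in space and time, and converges exponentially when $f$ and $g$ are only measurable and comparable to powers of the distance to the boundary. For smooth costs, the full conclusion of \cite{K} holds for all positive densities with a given modulus of continuity if and only if that modulus satisfies the Dini condition. H\"older densities give solutions in the optimal Schauder class. The precise statement is Theorem~\ref{main}.

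At each time, $u(\cdot,t)$ is the potential for transporting $e^{\udot}f$ to $g$. To apply any elliptic theory one therefore needs a modulus of continuity for $\udot$. But $\udot$ solves the linearized equation, which is not known to be uniformly parabolic until $\nabla^2u$ has been bounded. Our main step, Theorem~\ref{holder}, is a H\"older estimate for $\udot$ up to the boundary that uses no bound on $\nabla^2u$ and no continuity of the densities. Working on sections rather than balls goes back to Caffarelli and Guti\'errez \cite{CG}. See \cite{Hu} for an interior parabolic version with a fixed convex potential, and \cite{Ma} for Poincar\'e inequalities on interior sections. Our sections move in time and meet the boundary. We run the De Giorgi--Moser scheme on them using an integral inequality for cutoff functions, of the kind used on fractals \cite{AB}.

We also prove the stationary estimate that we need. That proof follows the monotonicity method of Collins and Tong \cite{CT}, set in the geometry of Kim and McCann \cite{KM} as in \cite{HW}.

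The recurring notation is collected here.

\medskip
\begin{tabular}{lll}
Notation & Meaning & Location\\ \hline
$\Pi$ & $c^{l,k}c_{ij,l}$ & \eqref{segment}\\
$u^*$, $\MA[u]$ & $c$-transform, Monge--Amp\`ere measure & Definition~\ref{d:cconvex}\\
$T$, $w$ & $Y(x,\nabla u)$, $\ \nabla^2u-A(x,\nabla u)$ & Definition~\ref{d:adm}\\
$D(x,y)$ & $u(x)+u^*(y)-c(x,y)$ & Section~\ref{s:geom}\\
$S_h(y)$, $S^*_h(x)$ & $\{D(\cdot,y)\le h\}$, $\ \{D(x,\cdot)\le h\}$ & Section~\ref{s:geom}\\
$\sigma$ & $g(T)\lvert\det DT\rvert/f$ & Section~\ref{s:geom}\\
$\Gamma(\zeta)$ & $w^{ij}\zeta_i\zeta_j$ & Section~\ref{s:ineq}
\end{tabular}

\section{Preliminaries of Optimal Transport}\label{s:prelim}
Let $n\ge2$. The domains $\Omega,\Omega^*$ are bounded and smooth, $\nu,\nu^*$ are their outer unit normals, and $d,d^*$ are the distances to their boundaries. Subscripts of $c$ before and after a comma denote derivatives in $x$ and $y$ respectively, and raised indices denote inverse matrices. We always assume the following.
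\begin{enumerate}
\item[(A0)] $c\in C^{4+\alpha_0}(\Om\times\Oms)$ for some $\alpha_0\in(0,1)$.
\item[(A1)] The maps $y\mapsto\nabla_xc(x,y)$ and $x\mapsto\nabla_yc(x,y)$ are injective.
\item[(A2)] $\det(c_{i,j})\ne0$ on $\Om\times\Oms$.
\item[(A3w)] $D_{p_kp_l}A_{ij}\,\xi_i\xi_j\eta_k\eta_l\ge0$ whenever $\xi\perp\eta$.
\end{enumerate}
Here $Y(x,\cdot)$ is the inverse of $\nabla_xc(x,\cdot)$ and, with $y=Y(x,p)$,
\[
A(x,p)=\nabla_x^2c(x,y),\qquad B(x,p)=\lvert\det c_{i,j}(x,y)\rvert\,f(x)/g(y).
\]
Splitting $\eta$ into parts parallel and orthogonal to $\xi$ gives, for all $\xi,\eta$,
\begin{equation}\label{mtw}
D_{p_kp_l}A_{ij}\,\xi_i\xi_j\eta_k\eta_l\ge-C|\xi||\eta||\xi\cdot\eta|.
\end{equation}

We also assume that the domains are uniformly $c$- and $c^*$-convex with respect to each other. That is, for every $y\in\Oms$ the set $\nabla_yc(\Omega,y)$ is convex and the form $D_i\nu_j-c^{l,k}c_{ij,l}\nu_k$ is positive definite on the tangent spaces of $\partial\Omega$, and the same holds with $x$ and $y$ exchanged. All our hypotheses are symmetric under this exchange, so each statement below has a \emph{dual} version.

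We call $q=\nabla_yc(x,y)$ the $y$-coordinates on $\Om$. A \emph{$y$-segment} is a curve $x(s)$, $0\le s\le1$, which is affine in these coordinates. It satisfies
\begin{equation}\label{segment}
x''+\Pi(x',x')=0,\qquad \Pi^k_{ij}(x,y)=c^{l,k}c_{ij,l}=D_{p_k}A_{ij}(x,\nabla_xc(x,y)).
\end{equation}
Dually we have $x$-segments in $\Oms$ and coefficients $\Pi^*$.

\begin{defin}\label{d:cconvex}
For $u\in C(\Om)$ put $u^*(y)=\max_x(c(x,y)-u(x))$. We call $u$ $c$-convex if $u(x)=\max_y(c(x,y)-u^*(y))$. By (A1), the maximum defining $u^*(y)$ is attained at a single point $T^*_u(y)$ for almost every $y$. We set $\MA[u]=(T_u^*)_\#\mu^*$.
\end{defin}

\begin{rmk}\label{r:stab}
Let $g>0$ almost everywhere. The map $T_u^*$ is the unique optimal map from $\mu^*$ to $\MA[u]$, and it determines $\nabla u^*$. Hence $\MA[u]$ determines a $c$-convex $u$ up to a constant. If $u_j\to u$ uniformly, then $T^*_{u_j}\to T^*_u$ almost everywhere. So if also $g_j\to g$ in $L^1$, the corresponding measures $\MA[u_j]$ converge weakly to $\MA[u]$.
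\end{rmk}

\begin{defin}\label{d:adm}
A function $u\in C^2(\Om)$ is admissible if $T=Y(x,\nabla u)$ is a diffeomorphism of $\Om$ onto $\Oms$ and $w=\nabla^2u-A(x,\nabla u)=(c_{i,j})DT$ is positive definite on $\Om$.
\end{defin}

The initial data in \cite{K} are the admissible functions with H\"older continuous Hessian. We use the smooth theory only to supply approximations.

\begin{thm}\label{smooth}
Let $f,g$ be smooth and positive on $\Om,\Oms$.
\begin{enumerate}[(a)]
\item \emph{(\cite{TW}.)} Problem \eqref{ell} has an admissible solution in $C^3(\Om)$, hence in $C^{4+\alpha_0}(\Om)$ by Schauder theory.
\item \emph{(\cite{K}; see also \cite[Corollary 1.2]{AK1}.)} For admissible $u_0\in C^{4+\alpha_0}(\Om)$, problem \eqref{flow} has a solution on $\Om\times[0,\infty)$ which is $C^2$ in $x$, $C^1$ in $t$, and admissible at each time. For $t>0$ it is $C^4$ in $x$ and $C^2$ in $t$ up to the boundary, in the parabolic sense.
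\end{enumerate}
\end{thm}
The solutions in (b) will be called \emph{regular}.

\section{The Main Problem}
Our hypothesis on the densities is that they are measurable and that
\begin{equation}\label{dens}
\Lambda^{-1}\le \frac{f}{(d+\varepsilon)^{a}}\le\Lambda,\qquad
\Lambda^{-1}\le \frac{g}{(d^*+\varepsilon)^{a^*}}\le\Lambda
\end{equation}
for some $a,a^*\ge0$, $\Lambda\ge1$ and $\varepsilon\in[0,1]$. The case of interest is $\varepsilon=0$, and $a=a^*=0$ gives densities bounded above and below. A constant is \emph{structural} if it depends only on $c,\Omega,\Omega^*,a,a^*,\Lambda$.

A \emph{modulus} is a continuous, concave, nondecreasing function $\omega$ with $\omega(0)=0$. It is \emph{Dini} if $\int_0^1\omega(r)r^{-1}dr<\infty$. In that case so is $\omega(Cr^\gamma)$, for $0<\gamma\le1$.

\begin{defin}
A weak solution of \eqref{flow} is a function $u\in C(\Om\times[0,\infty))$ with $u(\cdot,0)=u_0$, such that $\udot$ exists and is continuous on $\Om\times(0,\infty)$, and such that for each $t>0$ the function $u(\cdot,t)$ is $c$-convex and $\MA[u(\cdot,t)]=e^{\udot}\mu$.
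\end{defin}
For admissible $u(\cdot,t)$ the last condition reads $\det w=Be^{\udot}$, which is \eqref{flow}.

\begin{thm}\label{main}
Assume (A0)--(A3w), and that $\Omega,\Omega^*$ are uniformly $c$- and $c^*$-convex with respect to each other. Let $u_0$ be any $c$-convex function, and let $\tau>0$.
\begin{enumerate}[(1)]
\item If $f,g$ satisfy \eqref{dens}, then \eqref{flow} has a unique weak solution. There are $\gamma,\lambda,C>0$, depending only on $\tau$ and the structural data, such that $\udot,\nabla u\in C^\gamma(\Om\times[\tau,\infty))$, each $T(\cdot,t)$ with $t\ge\tau$ is a bi-H\"older homeomorphism of $\Om$ onto $\Oms$, and
\[
\|\udot(\cdot,t)\|_{C^\gamma(\Om)}+\|u(\cdot,t)-u^\infty\|_{C^{1,\gamma}(\Om)}\le Ce^{-\lambda t},\qquad t\ge\tau.
\]
Here $u^\infty$ is a $c$-convex potential of the optimal map from $\mu$ to $\mu^*$.
\item Suppose that $c\in C^\infty(\Om\times\Oms)$, and that $f,g$ are positive and Dini continuous on $\Om,\Oms$. Then $u$ is a classical solution for $t>0$, admissible at each time. The functions $\udot$ and $\nabla^2u$ are bounded and uniformly continuous on $\Om\times[\tau,\infty)$, and $u(\cdot,t)\to u^\infty$ in $C^2(\Om)$. One may take $\tau=0$ if $u_0$ is admissible with Dini continuous Hessian.
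\item If in (2) $f,g\in C^\alpha$ with $0<\alpha<1$, then $u\in C^{2+\alpha,1+\alpha/2}(\Om\times[\tau,\infty))$, and the convergence is exponential in $C^{2,\alpha'}(\Om)$ for all $\alpha'<\alpha$. One may take $\tau=0$ if $u_0\in C^{2,\alpha}(\Om)$ is admissible.
\item Let $\omega$ be a modulus which is not Dini, and let $c=x\cdot y$. There are a positive $f$ with modulus $\omega$ on a ball, a constant $g$ on an ellipsoid, and an admissible quadratic $u_0$, for which $u^\infty\notin C^2(\Omega)$. In particular the flow does not converge in $C^2$.
\end{enumerate}
\end{thm}

\begin{rmk}
Part (1) has the same hypotheses on the cost and the domains as \cite{K}. Parts (2) and (3) ask for more derivatives of the cost than (A0). These enter only in the stationary estimate of Sections~\ref{s:size} and~\ref{s:c2}, and we have not removed them.
\end{rmk}

\section{Geometry of Sections}\label{s:geom}
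In this section and the next, $u$ is admissible and \eqref{dens} holds. We put
\[
D(x,y)=u(x)-u(T^{-1}y)+c(T^{-1}y,y)-c(x,y),
\]
\[
S_h(y)=\{x\in\Om: D(x,y)\le h\},\qquad S_h^*(x)=\{y\in\Oms: D(x,y)\le h\}.
\]
The function $D$ has a structural $C^1$ bound, and $D$ and its gradient vanish on the graph of $T$. We write $\sigma=g(T)\lvert\det DT\rvert/f$, so that $T$ pushes $\sigma\mu$ to $\mu^*$, and we fix $M$ with $|\log\sigma|\le M$. Constants $C$ depend on the structural data and on $M$, unless stated otherwise. The symbol $\asymp$ means comparable up to such constants.

The first lemma is a form of the quantitative quasiconvexity of \cite{GK}.

\begin{lemma}\label{l:ode}
Let $x(s)$ be a $y_0$-segment, $\ell(s)=D(x(s),y_0)-D(x(s),y)$ and $\varphi(s)=D(x(s),y_0)$. With structural $C$ and $K$,
\[
\ell''\ge-C|x'||y-y_0||\ell'|\ge-K|\ell'|,\qquad \varphi''\ge w(x',x')-K|\varphi'|.
\]
\end{lemma}
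\begin{proof}
Put $p=\nabla_xc(x,y)$ and $p_0=\nabla_xc(x,y_0)$. Then $\ell'=(p-p_0)\cdot x'$, and by \eqref{segment}
\[
\ell''=[A(x,p)-A(x,p_0)-D_pA(x,p_0)(p-p_0)](x',x').
\]
The segment $[p_0,p]$ lies in $\nabla_xc(x,\Oms)$, so Taylor's formula and \eqref{mtw} give the first claim. At a given $s$, the choice $y=T(x(s))$ gives $\varphi'=\ell'$ and $\varphi''=w(x',x')+\ell''$.
\end{proof}

If $k''\ge-K|k'|$ on $[0,1]$, then Gronwall's inequality and the mean value theorem give
\begin{gather}
k'(s)\ge0,\ s\le s'\quad\Longrightarrow\quad k'(s')\ge e^{-K(s'-s)}k'(s),\label{qq0}\\
(1-s)(k(s)-k(0))\le e^Ks\,(k(1)-k(s))_+.\label{qq}
\end{gather}
Applying \eqref{qq0} on segments that start at $T^{-1}y_0$ shows $D\ge0$. So $u$ is $c$-convex, $D=u+u^*-c$, and $u^*$ is admissible for the dual problem, with map $T^{-1}$. By \eqref{qq}, $S_h(y)$ is convex in $y$-coordinates, and in these coordinates
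\begin{equation}\label{dilate}
S_H(y)-T^{-1}y\subset 2e^K(H/h)\,(S_h(y)-T^{-1}y),\qquad h\le H.
\end{equation}
In $y$-coordinates $\mu$ is structurally comparable to $m\,dq$, where $m$ is the $a$-th power of the concave function $\varepsilon+\dist(q,\partial\nabla_yc(\Omega,y))$. Contracting a convex set by a factor $s$ toward one of its points retains at least the fraction $s^{n+a}$ of its $m$-measure. Thus, with $N=n+\max(a,a^*)$,
\begin{equation}\label{doubling}
\mu(S_H(y))\le C(H/h)^N\mu(S_h(y)),\qquad h\le H.
\end{equation}

The next lemma is the engulfing property, valid up to the boundary.

\begin{lemma}\label{l:rect}
If $D(x,y)\le h$ then $\mu(S_h(y))\asymp\mu^*(S_h^*(x))$. For all $x,x',y,y'$,
\begin{equation}\label{rect}
D(x,y)\le C\big(D(x,y')+D(x',y')+D(x',y)\big).
\end{equation}
\end{lemma}
\begin{proof}
The \emph{$\delta$-core} of $S=S_h(y')$ is its contraction by the factor $1-\delta$ about its barycenter, in $y'$-coordinates. The $\frac12$-core has measure at least $\mu(S)/C$. The part of $S$ outside the $\delta$-core has measure at most $C\delta\mu(S)$. We claim that
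\begin{equation}\label{core}
x''\text{ in the $\delta$-core of }S,\quad D(x'',y'')\le h\quad\Longrightarrow\quad S\subset S_{Ch/\delta}(y'').
\end{equation}
Let $x\in S$. If $z$ is the barycenter then $z-(x-z)/n\in S$. Hence $x''$ is the point with parameter $1-\delta/(n+1)$ on a $y'$-segment in $S$ that starts at $x$. On this segment $\ell=D(\cdot,y')-D(\cdot,y'')\le h$, while $\ell(x'')\ge-h$. By \eqref{qq}, $\ell(x)\ge-Ch/\delta$. This proves \eqref{core}.

Now let $x,x'\in S$, and let $E$ be the $\frac12$-core of $S$. By \eqref{core} with $y''=Tx''$,
\[
T(E)\subset S^*_{C_1h}(x)\cap S^*_{C_1h}(x').
\]
With the dual of \eqref{doubling} this gives $\mu(S)\le C\mu^*(T(E))\le C\mu^*(S_h^*(x'))$. The reverse inequality between $\mu(S)$ and $\mu^*(S^*_h(x'))$ is the dual statement. So the first assertion holds, and $T(E)$ fills a definite fraction of $S^*_{C_1h}(x')$. It therefore contains a point $y''$ of the $\delta$-core of that section, with $\delta=1/C$. Since $D(x,y'')\le C_1h$, the dual of \eqref{core} gives $S^*_{C_1h}(x')\subset S^*_{Ch}(x)$. This implies \eqref{rect}.
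\end{proof}

\begin{lemma}\label{l:hol}
There is $\kappa>0$ such that the following hold, with $\gamma=\kappa/(1+\kappa)$. Along an $x$-segment starting at $Tx$,
\begin{equation}\label{super}
D(x,y(s))\le Cs^{1+\kappa}D(x,y(1)).
\end{equation}
If $x,x'\in S_r(y')$, then $|x-x'|\le Cr^\gamma$ and, for every $y$,
\begin{equation}\label{Dhol}
D(x',y)\le D(x,y)+C\big(r+r^\gamma D(x,y)^{1-\gamma}\big).
\end{equation}
The maps $T$ and $T^{-1}$ are bounded in $C^\gamma$.
\end{lemma}
\begin{proof}
Let $\varphi(s)=D(x,y(s))$. Fix $s$, put $x_s=T^{-1}y(s)$, and let $\ell=\varphi-D(x_s,y(\cdot))$. Then $\ell'(s)=\varphi'(s)$. By \eqref{rect}, $D(x_s,Tx)\ge\kappa D(x,Tx_s)$ for some $\kappa=1/C$. With \eqref{qq0},
\[
(1+\kappa)\varphi(s)\le\ell(s)-\ell(0)\le se^{Ks}\varphi'(s).
\]
Integration gives \eqref{super}.

Take $y(1)=y$ and $k=\varphi-D(x',y(\cdot))$, so that $k(0)\le0$. Apply \eqref{qq} to $k(1-\cdot)$, and then use \eqref{rect} and \eqref{super}. For $0<s\le1$ this gives
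\[
D(x',y)-D(x,y)=-k(1)\le\frac Cs D(x',y(s))\le C\Big(\frac rs+s^\kappa D(x,y)\Big).
\]
Optimizing in $s$ proves \eqref{Dhol}.

For $r\le1$ it follows that $c(x,\cdot)-c(x',\cdot)$ has oscillation at most $Cr^\gamma$ on $\Omega^*$. By (A1) and (A2) its gradient has length at least $|x-x'|/C$, while its Hessian is at most $C|x-x'|$. So the oscillation is at least $|x-x'|/C$, and $|x-x'|\le Cr^\gamma$. Finally, $T^{-1}y$ and $T^{-1}y'$ both lie in $S_{C|y-y'|}(y)$. This and its dual give the last assertion.
\end{proof}

We record a continuous form of the covering lemma. Let $dm_r=d\mu^*(y)/\mu(S_r(y))$. By Lemma~\ref{l:rect} and \eqref{doubling}, $m_r(S^*_{r/2}(x))\asymp m_r(S^*_r(x))\asymp1$ for every $x$. Let $\mathcal Y$ be the set of $y$ for which $S_r(y)$ meets a closed set $E$, and let $E'$ contain all these sections. For $F\ge0$, Fubini's theorem gives
\begin{equation}\label{cover}
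\int_EF\,d\mu\le C\int_{\mathcal Y}\int_{S_{r/2}(y)}F\,d\mu\,dm_r,\qquad
\int_{\mathcal Y}\int_{S_r(y)}F\,d\mu\,dm_r\le C\int_{E'}F\,d\mu.
\end{equation}

\section{Integral Inequalities}\label{s:ineq}
For Lipschitz functions put $\Gamma(\zeta,\eta)=w^{ij}\zeta_i\eta_j$ and $\Gamma(\zeta)=\Gamma(\zeta,\zeta)$. The dual matrix is $w^*=(c_{i,j})^tw^{-1}(c_{i,j})$, and $T$ is an isometry from $w$ to $w^*$. Hence $\Gamma$ agrees with its dual when functions are carried over by $T$. In this section and the next, integrals in space are taken with respect to $\mu$ unless another measure is shown.

\begin{lemma}\label{l:poin}
Let $S=S_h(y)$, and let $\zeta_S$ be the $\mu$-mean of $\zeta$ on $S$. With a structural constant,
\[
\int_S|\zeta-\zeta_S|^2\le Ch\int_S\Gamma(\zeta).
\]
\end{lemma}
\begin{proof}
We work in $y$-coordinates with the weight $m$. Parametrize a full chord of $S$ by $s\in[0,1]$. On it $\varphi=D(\cdot,y)$ is quasiconvex with values in $[0,h]$, so $\int|\varphi'|ds\le2h$. Lemma~\ref{l:ode} and two integrations by parts give $\int_0^1s(1-s)w(x',x')\,ds\le Ch$. Therefore, for $s<s'$,
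\[
|\zeta(s)-\zeta(s')|^2\le Ch\int_s^{s'}\frac{\Gamma(\zeta)}{r(1-r)}\,dr.
\]
For $s<r<s'$ we have $m(s)m(s')\le m(r)\max_Sm$, and for fixed $r$ these pairs $(s,s')$ form a set of area $r(1-r)$. Thus
\[
\int_0^1\!\!\int_0^1|\zeta(s)-\zeta(s')|^2m(s)m(s')\,ds\,ds'\le Ch\max_Sm\int_0^1\Gamma(\zeta)\,m\,dr.
\]
By the Blaschke--Petkantschin formula, $dq\,dq'$ is a constant times $|q-q'|^{n-1}$ times the product of arc length in $q$, arc length in $q'$, and the invariant measure on lines. Let $l(q,e)$ be the length of the chord through $q$ in direction $e$. Integrating over all lines, we get
\[
\iint_{S\times S}|\zeta(q)-\zeta(q')|^2m(q)m(q')\,dq\,dq'
\le Ch\max_Sm\int_S\Gamma(\zeta)\,m\int_{\mathbb S^{n-1}}l(q,e)^n\,de\,dq.
\]
The inner integral is at most $C|S|$, and $|S|\max_Sm\le C\int_Sm\,dq$ by concavity. The lemma follows.
\end{proof}

Let $\varrho$ be a smooth function on $\Om$, positive in $\Omega$ and equal to $d$ near $\partial\Omega$. Put $m_0=(\varrho+\varepsilon)^a$, and define $\varrho^*$ and $m_0^*$ dually.

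\begin{lemma}\label{l:trace}
With a structural constant,
\begin{equation}\label{trace}
\int_\Omega\big(\zeta^2\tr w+|\zeta||\nabla\zeta|\big)\le C\int_\Omega\big(\zeta^2+\Gamma(\zeta)\big).
\end{equation}
The same bound holds for $\int_\Omega\zeta^2\tr w^{-1}$, with $C$ depending also on $M$.
\end{lemma}
\begin{proof}
Let $X=\nabla u+C_1\nabla\varrho$ with $C_1=\sup|\nabla_xc|$. Then $X\cdot\nabla\varrho\ge0$ near $\partial\Omega$, so $X\cdot\nu\le0$ and $X\cdot\nabla m_0\ge-Cm_0$. Also $\dv X\ge\tr w-C$. Hence
\[
0\ge\int_\Omega\dv(m_0\zeta^2X)\,dx\ge\int_\Omega\big(\zeta^2\tr w-C\zeta^2-C|\zeta||\nabla\zeta|\big)m_0\,dx.
\]
Now use $|\nabla\zeta|^2\le\Gamma(\zeta)\tr w$ and Cauchy's inequality. The last statement is the dual one.
\end{proof}

There is no pointwise bound on $\Gamma$ of a cutoff function. The next two lemmas take the place of one.

\begin{lemma}\label{l:cut}
Let $\varphi=D(\cdot,y_0)$ and $\psi=(R-\varphi)_+$, where $R\le1/C$. Then
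\[
\int_{\{\varphi<R\}}\zeta^2\Gamma(\varphi)\le C\int_\Omega\big(\psi\zeta^2+\psi^2\Gamma(\zeta)\big).
\]
\end{lemma}
\begin{proof}
Let $X(x,y)$ be the terminal velocity of the $x$-segment from $y_0$ to $y$. Thus $c_{i,k}X^k=(p-p_0)_i$, with $p,p_0$ as in Lemma~\ref{l:ode}. The field $X$ is Lipschitz, and $X\cdot\nu^*\ge0$ for $y\in\partial\Omega^*$. Hence $X\cdot\nabla\varrho^*\le C\varrho^*$ and $X\cdot\nabla m_0^*\le Cm^*_0$. Differentiating in $x_j$ gives
\[
c_{i,k}\,\partial_{x_j}X^k=-E_{ij},\qquad E=A(x,p_0)-A(x,p)-D_pA(x,p)(p_0-p).
\]

Now put $x=T^{-1}y$ and regard $X$ as a vector field on $\Omega^*$. Then $p-p_0=\nabla\varphi$, and differentiation along $X$ is the operator $\Gamma(\varphi,\cdot)$. Applying Taylor's formula and \eqref{mtw} to each eigenvector of $w$, we find
\[
\dv X\le C-w^{ij}E_{ij}\le C+C|\nabla\varphi|(\tr w^{-1})^{1/2}\Gamma(\varphi)^{1/2}.
\]
Where $\varphi<R$, both $Tx$ and $y_0$ lie in $S^*_R(x)$, so $|\nabla\varphi|\le CR^\gamma$. We expand the inequality $\int_{\Omega^*}\dv(m_0^*\zeta^2\psi X)\,dy\ge0$, use Cauchy's inequality, and return to the measure $\mu$. The result is
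\[
\int_{\{\varphi<R\}}\zeta^2\Gamma(\varphi)\le C\int_\Omega\big(\psi\zeta^2+\psi^2\Gamma(\zeta)\big)+CR^{2\gamma}\int_\Omega(\psi\zeta)^2\tr w^{-1}.
\]
Estimate the last integral by Lemma~\ref{l:trace}. The resulting term containing $\Gamma(\varphi)$ is absorbed on the left when $R$ is small.
\end{proof}

\begin{lemma}\label{l:local}
Let $\varphi=D(\cdot,y_0)$, $R\le h\le1/C$ and $0<\delta\le1$. Put $E=\{\varphi\le R\}$ and $E'=\{\varphi\le R+\delta h\}$. Then
\begin{align}
\int_E\zeta^2\Gamma(\varphi)&\le C\delta^2h^2\int_{E'}\Gamma(\zeta)+C\delta^{-1/\gamma}h\int_{E'}\zeta^2,\label{form}\\
\int_E\zeta^2&\le C\delta h\int_{E'}\Gamma(\zeta)+\frac{C\delta^{-N/\gamma}}{\mu(S_h(y_0))}\Big(\int_{E'}|\zeta|\Big)^2.\label{nash}
\end{align}
\end{lemma}
\begin{proof}
Let $r=\delta^{1/\gamma}h/C_1$, and let $S=S_r(y)$ meet $E$. For $C_1$ large, \eqref{Dhol} gives $\osc_S\varphi\le\delta h/2$. In particular $S\subset E'$.

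Apply Lemma~\ref{l:cut} at the level $\min_S\varphi+\delta h$ to the function $\zeta\,(1-D(\cdot,y)/r)_+$. Then apply it to $D(\cdot,y)$ at the level $r$, to estimate the term containing $\zeta^2\Gamma(D(\cdot,y))$. This gives
\[
\int_{S_{r/2}(y)}\zeta^2\Gamma(\varphi)\le C\delta^2h^2\int_S\Gamma(\zeta)+C\Big(\delta h+\frac{\delta^2h^2}{r}\Big)\int_S\zeta^2,
\]
and \eqref{form} follows from \eqref{cover}.

By Lemma~\ref{l:poin},
\[
\int_S\zeta^2\le Cr\int_S\Gamma(\zeta)+\frac1{\mu(S)}\int_{E'}|\zeta|\int_S|\zeta|.
\]
By \eqref{rect}, $S_h(y_0)\subset S_{Ch}(y)$, so $\mu(S)\ge\delta^{N/\gamma}\mu(S_h(y_0))/C$ by \eqref{doubling}. Now \eqref{nash} also follows from \eqref{cover}.
\end{proof}

\section{Estimates of $\udot$}
Let $u$ be a regular solution whose densities satisfy \eqref{dens}. Then $\sigma=e^{\udot}$. Differentiating $\nabla u(x,t)=\nabla_xc(x,y)$ at fixed $y$ gives $\partial_tT^{-1}=-w^{-1}\nabla\udot$. We use this to differentiate the identity $\int_\Omega\zeta\sigma=\int_{\Omega^*}\zeta\circ T^{-1}d\mu^*$, and obtain
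\begin{equation}\label{lin}
\int_\Omega\dot\sigma\,\zeta=-\int_\Omega\Gamma(\sigma,\zeta)\qquad\text{for all Lipschitz }\zeta\text{ and }t>0.
\end{equation}
No derivative of $f$ or $g$ appears here. The transform $u^*$ solves the dual flow, with $\dot u^*=-\udot\circ T^{-1}$.

\begin{lemma}\label{l:speed}
The quantity $\max|\udot(\cdot,t)|$ is nonincreasing. With structural constants,
\[
|\udot|\le C(1+\log^+(1/t)),\qquad \int_\Omega(\sigma-1)^2\le Ce^{-t/C}\quad(t\ge1).
\]
\end{lemma}
\begin{proof}
The first claim is the maximum principle for \eqref{lin}. We next use the weighted Sobolev inequality
\[
\|F\|_{L^p(\mu)}\le C\int_\Omega(|F|+|\nabla F|),\qquad p=\frac{n+a}{n+a-1}.
\]
It holds uniformly in $\varepsilon$. Indeed, for $a>0$ the inequality $\int\dv(|F|m_0\nabla\varrho)\,dx\le0$ bounds $\int|F|m_0(\varrho+\varepsilon)^{-1}dx$ by the right side. The usual Sobolev inequality then bounds $\|Fm_0\|_{L^{n/(n-1)}(dx)}$, and H\"older's inequality combines the two bounds.

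With \eqref{trace} we get $\|\zeta\|_{L^{2p}(\mu)}^2\le C\int_\Omega(\zeta^2+\Gamma(\zeta))$ at every time. Nash's argument \cite{Na} now applies. The propagator of the linear equation \eqref{lin} contracts $L^1(\mu)$. By the energy identity and the last inequality, over a time interval of length $s\le1$ it maps $L^1$ to $L^2$ with norm at most $Cs^{-C}$. Its adjoint is a propagator of the same kind, so it also maps $L^2$ to $L^\infty$ with such a bound. Since $\int_\Omega\sigma=1$, we get $\sigma\le Ct^{-C}$ for $t\le1$. The dual argument bounds $1/\sigma$.

Finally, $\frac d{dt}\int_\Omega(\sigma-1)^2=-2\int_\Omega\Gamma(\sigma)$, and Lemma~\ref{l:poin} applies to $\Om$, which is a section of structural height.
\end{proof}

\begin{thm}\label{holder}
Suppose $|\udot|\le M$, and let $\omega_0$ be a modulus for $\udot(\cdot,0)$. There are $\gamma_1,C>0$, depending only on $M$ and the structural data, such that
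\[
|\udot(x,t)-\udot(x_0,t_0)|\le C\rho^{\gamma_1}+C\omega_0(C\rho^{\gamma_1}),\qquad\rho=|x-x_0|+t_0-t,
\]
for all $x,x_0\in\Om$ and $0\le t\le t_0$. The last term can be omitted if $t_0\ge C\sqrt\rho$.
\end{thm}
\begin{proof}
Set $u(\cdot,t)=u_0$ for $t<0$, and write $D_t$, $S^t_h$ for the objects associated with $u(\cdot,t)$. Then $|D_t-D_s|\le2M|t-s|$. Let $y_0=T(x_0,t_0)$ and
\[
\Phi(x,t)=D_t(x,y_0)+(2M+1)(t_0-t),\qquad Q_h=\{t\le t_0,\ \Phi\le h\}.
\]
Put $Q_h^+=Q_h\cap\{t\ge0\}$, $Q_h^0=Q_h\cap\{t=0\}$ and $v_h=\mu(S_h^{t_0}(y_0))$. By \eqref{doubling}, $\mu(S_h^t(y_0))\asymp v_h$ when $|t-t_0|\le h$. Throughout the proof $h\le1/C$.

\emph{Step 1: local boundedness.} Let $z=(F(\sigma)-l)_+$, where $F$ is convex and $C^{1,1}$ on an interval containing $\sigma(Q_h^+)$. Assume that $z=0$ on $Q_h^0$, a set which may be empty, and put $z=0$ for $t<0$. We claim that
\begin{equation}\label{sup}
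\sup_{Q_{h/4}}z^2\le\frac C{hv_h}\iint_{Q_h}z^2.
\end{equation}
Let
\[
\mathcal E(R)=\sup_{t\le t_0}\int_{\{\Phi(\cdot,t)\le R\}}z^2+\iint_{Q_R}\Gamma(z),
\]
which is finite by the energy identity. For $h/2\le R<R+2\delta h\le h$, test \eqref{lin} with $zF'(\sigma)\eta^2$, where $\eta=\min\{1,(R+\delta h-\Phi)_+/(\delta h)\}$. This gives
\[
\mathcal E(R)\le C\iint_{Q_{R+\delta h}}z^2\Big(\frac{\Gamma(\Phi)}{\delta^2h^2}+\frac1{\delta h}\Big).
\]
At each time apply \eqref{form}, with a small fixed multiple of $\delta$ in place of $\delta$. We obtain
\[
\mathcal E(R)\le\tfrac12\mathcal E(R+2\delta h)+C\delta^{-2-1/\gamma}h^{-1}\iint_{Q_{R+2\delta h}}z^2.
\]
The usual iteration \cite[Lemma 6.1]{Gi} removes the first term on the right, at the cost of a larger $C$.

For $H>0$ put $z_k=(z-(1-2^{-k})H)_+$, $R_k=(1+2^{-k})h/2$, and
\[
U_k=\frac1{H^2hv_h}\iint_{Q_{R_k}}z_k^2.
\]
Note that $z_{k+1}\le2^{k+1}z_k^2/H$. Apply \eqref{nash} to $z_{k+1}$ at each time, with $\delta\le2^{-k-3}$, and use the energy bound for $z_k$ between the radii $R_{k+1}+2^{-k-3}h$ and $R_k$. This yields
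\[
U_{k+1}\le C^{k+1}\big(\delta U_k+\delta^{-N/\gamma}U_k^2\big).
\]
If $U_0\le1$ we may take $\delta=2^{-k-3}U_k^\theta$ with $\theta=(1+N/\gamma)^{-1}$, and then $U_{k+1}\le C^{k+1}U_k^{1+\theta}$. Hence $U_k\to0$ whenever $U_0\le1/C$. This proves \eqref{sup}.

\emph{Step 2: decay of the oscillation.} We claim that for some $\vartheta=1/C$,
\begin{equation}\label{decay}
\osc_{Q^+_{\vartheta h}}\sigma\le(1-\vartheta)\osc_{Q^+_{2h}}\sigma+2\osc_{Q^0_{2h}}\sigma,
\end{equation}
where the oscillation over the empty set is zero. Let $\varsigma$ be an affine function of $\sigma$ with minimum $0$ and maximum $1$ on $Q_{2h}^+$. We may assume that $\osc_{Q^0_{2h}}\varsigma\le\frac12$. Let $t_1=t_0-\delta_1h$, with $\delta_1\le(2M+1)^{-1}$ to be chosen. After replacing $\varsigma$ by $1-\varsigma$ if necessary, one of the following holds:
\begin{itemize}
\item $t_1>0$, and $\varsigma(\cdot,t_1)\ge\frac14$ on at least half of $S^{t_1}_{h/2}(y_0)$;
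\item $t_1\le0$, and $\varsigma\ge\frac14$ on $Q^0_{2h}$.
\end{itemize}

Let $k(r)=r-1-\log r$ for $r\le1$ and $k(r)=0$ for $r\ge1$. Put $F(s)=k((s+\epsilon)/(\frac14+\epsilon))$. Then $F''\ge(F')^2$, and $b=F(0)$ tends to infinity as $\epsilon\to0$. We take $b\ge1$. Let $z=F(\varsigma)$, extended by zero to $t<0$, and let $\eta=(1-D_t(\cdot,y_0)/h)_+$. For $t_1\le t\le t_0$ the support of $\eta$ lies in $Q_{2h}$, where $0\le z\le b$. Test \eqref{lin} with $F'(\varsigma)\eta^2$ and use Lemma~\ref{l:cut} with $\zeta=1$:
\[
\frac d{dt}\int_\Omega z\eta^2+\frac12\int_\Omega\eta^2\Gamma(z)\le2\int_\Omega\big(\Gamma(\eta)+z\eta|\dot\eta|\big)\le\frac{Cb\,v_h}h.
\]
Also $|\frac d{dt}\int_\Omega\eta^2|\le Cv_h/h$, and $\int_\Omega(b-z)\eta^2\ge b\,v_h/C$ at time $t_1$. Fixing $\delta_1$ small, independently of $b$, we obtain
\[
\int_\Omega(b-z)\eta^2\ge\frac{b\,v_h}C\quad(t_1\le t\le t_0),\qquad\int_{t_1}^{t_0}\!\!\int_\Omega\eta^2\Gamma(z)\le Cb\,v_h.
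\]
By the first inequality there is $\delta_2=1/C$ such that, at each of these times, $\tilde z=(z-(1-\delta_2)b)_+$ vanishes on a subset of $S^t_{(1-\delta_2)h}(y_0)$ of measure at least $\delta_2v_h$. On that section $\eta\ge\delta_2$. Lemma~\ref{l:poin} and the second inequality therefore give
\[
\iint_{Q_{\delta_1h/2}}\tilde z^2\le Cb\,hv_h.
\]
By \eqref{sup}, $z\le(1-\delta_2)b+C\sqrt b$ on $Q_{\delta_1h/8}$. Fix $\epsilon$ so small that this is at most $(1-\delta_2/2)b$. Then $\varsigma\ge1/C$ on $Q^+_{\delta_1h/8}$, which proves \eqref{decay}.

\emph{Step 3.} Iterating \eqref{decay} from height $\sqrt h$ down to height $h$ gives
\[
\osc_{Q_h^+}\sigma\le Ch^{1/C}+C\osc_{Q^0_{\sqrt h}}\sigma.
\]
The point $(x,t)$ lies in $Q^+_{C\rho}$. The set $Q^0_{\sqrt h}$ has diameter at most $Ch^{\gamma/2}$ by Lemma~\ref{l:hol}, and it is empty if $t_0>\sqrt h$. The theorem follows.
\end{proof}

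\section{Size of Sections}\label{s:size}
In this section and the next there is no time variable. We assume that $c$ is smooth, and extend it smoothly to a neighborhood of $\Om\times\Oms$. Let $u\in C^3(\Om)$ be admissible, and put $J=\lvert\det DT\rvert$. We assume that
\begin{equation}\label{J}
|\log J|\le M,\qquad\log J\text{ has a Dini modulus }\omega.
\end{equation}
Section~\ref{s:geom} applies, with constant densities. Constants now depend on $c$, the domains, $M$ and $\omega$. Integrals are with respect to Lebesgue measure, and all heights are below a small uniform constant.

Fix $x_0\in\Om$ and $y_0=Tx_0$. Replace $c$ by $c(x,y)-c(x,y_0)-c(x_0,y)+c(x_0,y_0)$, and $u,u^*$ by $D(\cdot,y_0),D(x_0,\cdot)$. Use $y_0$-coordinates on $\Omega$ and $x_0$-coordinates on $\Omega^*$, adjusted by affine maps so that $(x_0,y_0)=(0,0)$ and
\begin{equation}\label{normal}
c(x,y)=x\cdot y+O(|x|^2|y|^2).
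\end{equation}
We arrange that the change of the variable $x$ has derivative $I$ at $x_0$. These changes have uniform bounds on all derivatives, and they preserve (A3w). Both domains are now convex.

Write $S_h=S_h(0)$ and $S_h^*=S_h^*(0)$. By \eqref{rect},
\begin{equation}\label{cbound}
|c|\le Ch\ \text{ on }S_h\times S^*_h,\qquad c(x,Tx)=u(x)+u^*(Tx),\qquad u(x)\asymp u^*(Tx).
\end{equation}

\begin{thm}\label{size}
We have $|S_h|\asymp|S^*_h|\asymp h^{n/2}$ and
\[
\diam S_h+\diam S_h^*\le C\sqrt h\,e^{C\sqrt{|\log h|}}.
\]
\end{thm}

Put $\ip\xi\eta=c_{i,j}\xi^i\eta^j$. The metric of \cite{KM} on the product assigns to $(\xi,\eta)$ and $(\xi',\eta')$ the number $\ip\xi{\eta'}+\ip{\xi'}\eta$. Its only Christoffel symbols are $\Pi$ and $\Pi^*$. For $z=(x,y)$ near $0$, let $Z=(V,V^*)$ be the terminal velocity of the short geodesic from $0$ to $z$, parametrized on $[0,1]$, and let $\psi=\ip V{V^*}$. By the Gauss lemma $Z$ is the gradient of $\psi$. Moreover
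\begin{equation}\label{Z}
\nabla_ZZ=Z,\qquad Z=z+O(|z|^2),\qquad V(0,y)=0.
\end{equation}
Let $Z_0=(U,U^*)$ be the gradient of $c$ in the same metric. Then $U$ is the terminal velocity of the $y$-segment from $0$ to $x$, and dually for $U^*$.

Short geodesics with endpoints in $\Om\times\Oms$ stay in that set. Otherwise the signed distance from one component, say $x(s)$, to the boundary would have a small positive interior maximum. There $x'\ne0$, since $x'$ solves a linear equation. By uniform $c$-convexity and continuity, the second derivative of the signed distance would then be positive, which is absurd. Hence $V\cdot\nu\ge0$ on $\partial\Omega\times\Oms$. Also $U\cdot\nu\ge0$ there, and the dual statements hold.

By John's lemma there are linear maps $L,L^*$ such that $L^{-1}S_h$ and $(L^*)^{-1}S_h^*$ lie in $\overline B_{2n}$ and contain unit balls. The \emph{normalized coordinates} are $\hat x=L^{-1}x$ and $\hat y=(L^*)^{-1}y$. In them we also divide $c,\psi,u,u^*$ and $w$ by $h$. We call an object \emph{tame} if its normalized expression is bounded in $C^k(B_R)$ for all $k$ and $R$, uniformly in $x_0$ and in $h\le h(R)$.

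\begin{lemma}\label{l:tame}
The objects $c,\Pi,\Pi^*,Z,Z_0,\psi$ are tame. Let $Z_1$ be $Z$ or $\frac12(Z+Z_0)$, and let $sz'(s)=Z_1(z(s))$ with $z(1)=z$. Then the map $z\mapsto z(s)/s$ is tame, uniformly in $0<s\le1$.
\end{lemma}
\begin{proof}
By Lemma~\ref{l:hol}, $\|L\|,\|L^*\|\le Ch^\gamma$. Since $D$ is Lipschitz, their inverses have norm at most $C/h$. So if an object has uniformly bounded derivatives before normalization, its derivatives of order $k$ are $O(h^{\gamma k-1})$ afterwards. It is then a polynomial of degree at most $1/\gamma$ plus a tame remainder. Consequently it is tame in either of two cases: if it is bounded on a unit ball contained in $B_C$, or if each of its Taylor coefficients at $0$ is bounded.

The first criterion and \eqref{cbound} show that $c$ is tame. Let $F(x,x',y)$ be the midpoint of the $y$-segment from $x$ to $x'$. For $(x,x',y)\in S_h\times S_h\times S_h^*$, the convexity of sections, \eqref{rect} and \eqref{dilate} give
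\[
F(x,x',y)\in S_{Ch}(y)\subset S_{C'h}\subset C''S_h.
\]
So $F$ is tame. Since $\Pi(\xi,\xi)=\partial_s^2F(x-s\xi,x+s\xi,y)|_{s=0}$, so is $\Pi$, and dually $\Pi^*$.

The relations \eqref{Z} keep their form in normalized coordinates. For $k\ge2$ they express $k$ times the Taylor term of $Z$ of degree $k$ as a universal polynomial in the lower terms and the Taylor coefficients of $\Pi,\Pi^*$. By the second criterion $Z$ is tame, and so is $\psi$. The relations $U\cdot\partial_xU+\Pi(U,U)=U$ and $U=x+O(|x|^2)$ treat $Z_0$ in the same way.

Finally, $\zeta=z(s)/s$ solves $\zeta'=s^{-2}(Z_1(s\zeta)-s\zeta)$. The right side is smooth for $s\in[0,1]$ and is $O(|\zeta|^2)$. The Taylor coefficients of $\zeta$ in $z$ are therefore iterated integrals of polynomials in those of $Z_1$, and the second criterion applies again.
\end{proof}

\begin{lemma}\label{l:psi}
The function $\Psi(x)=\psi(x,Tx)$ satisfies $\Psi\asymp u$ on a section of fixed height.
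\end{lemma}
\begin{proof}
At $(x,y)\in\Om\times\Oms$, let $k$ be the function $c(\cdot,y)$ along the $y$-segment from $0$ to $x$. Then $k(0)=0$, $k(1)=c$ and $k'(1)=\ip U{U^*}$. Lemma~\ref{l:ode} gives $k''\le C|x||y||k'|$. Since $k'=c$ at some point, it follows that
\[
\ip U{U^*}\le c+C|x||y||c|.
\]
Let $z\in S_h\times S_h^*$, and let $z(s)$ be the curve of Lemma~\ref{l:tame} for $Z_1=\frac12(Z+Z_0)$. It stays in $\Om\times\Oms$, because $-Z_1$ lies in the tangent cone of that convex set. Along it $|c|\le Ch$ and $|x||y|\le Cs^2h^{2\gamma}$. As $Z-Z_0$ is the gradient of $\psi-c$,
\[
s\frac d{ds}(\psi-c)=\psi-\ip U{U^*}\ge(\psi-c)-Cs^2h^{1+2\gamma}.
\]
Since $(\psi-c)/s\to0$ as $s\to0$, we obtain $\psi(z)\ge c(z)-Ch^{1+2\gamma}$. Tameness gives $\psi(z)\le Ch$. Now take $z=(x,Tx)$ and $h=c(z)$, and use \eqref{cbound}.
\end{proof}

\begin{lemma}\label{l:div}
The vector field $x\mapsto V(x,Tx)$ satisfies
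\[
\int_{S_h}(\dv V-n)_+\le Ch^\gamma|S_h|.
\]
\end{lemma}
\begin{proof}
Put $\mathcal A=\partial_xV+\Pi(V,\cdot)$, $\mathcal A^*=\partial_yV^*+\Pi^*(V^*,\cdot)$ and $\mathcal B=\partial_yV$. These are blocks of the Hessian of $\psi$, so $\ip{\mathcal A\xi}\eta=\ip\xi{\mathcal A^*\eta}$. Let $\eta_1,\dots,\eta_n$ be a $w^*$-orthonormal basis at $Tx$. Since $\ip\xi\eta=w^*(DT\xi,\eta)$, we have on $S_h$
\begin{equation}\label{divV}
\dv V=n+O(h^\gamma)+\sum_k\ip{\mathcal B\eta_k}{\eta_k},\qquad\sum_k\ip\xi{\eta_k}^2=w(\xi,\xi).
\end{equation}
Also $\sum_k|\eta_k|^2\le C\tr w$.

Differentiating the first component of $\nabla_ZZ=Z$ in $y$ gives
\[
(\nabla_Z\mathcal B+\mathcal A\mathcal B+\mathcal B\mathcal A^*-\mathcal B)\eta=-(\partial_\eta\Pi)(V,V).
\]
By \eqref{segment} and \eqref{mtw},
\[
\mathfrak S(\xi,\eta):=\ip{(\partial_\eta\Pi)(\xi,\xi)}\eta\ge-C|\xi||\eta||\ip\xi\eta|.
\]
Along the geodesic $(x(s),y(s))$ from $0$ to $(x,Tx)$ we have $Z=s\,d/ds$. By Lemma~\ref{l:tame}, $\mathcal A,\mathcal A^*=I+O(s)$ there, both before and after normalization. Extend a vector $\eta=\eta(1)$ along the geodesic by $\nabla_Z\eta=\mathcal A^*\eta$. Then $|\eta(s)|\le Cs|\eta|$, and
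\[
s\frac d{ds}\ip{\mathcal B\eta}\eta=\ip{\mathcal B\eta}\eta-s^2\mathfrak S(x',\eta).
\]
Therefore, at $s=1$,
\[
\ip{\mathcal B\eta}\eta=-\int_0^1\mathfrak S(x'(s),\eta(s))\,ds.
\]
Carry $x'(s)$ forward to the endpoint by $\nabla_Z\xi=-\mathcal A\xi$, and call the result $\xi_s$. It is independent of $\eta$, it is bounded in normalized coordinates, and $\ip{x'(s)}{\eta(s)}=\ip{\xi_s}\eta$. With $\hat w=L^twL/h$, the Cauchy--Schwarz inequality and \eqref{divV} now give
\begin{equation}\label{divV2}
\dv V-n\le Ch^\gamma+C|x|(\tr w)^{1/2}(h\tr\hat w)^{1/2}.
\end{equation}

On the normalized section, $\nabla\hat u$ and $\nabla^2\hat u-\hat w$ are derivatives of $\hat c$ at bounded points, so they are bounded. The divergence theorem gives $\int_{S_h}\tr\hat w\le C|S_h|$.

Next let $b=\diam S_h^*$. On $S_h$ we have $|\nabla u|\le Cb$ and $|\nabla^2u-w|\le Cb^2$, by \eqref{normal}. The gradient bound shows that the convex set $S_h$ contains a ball of radius $h/(Cb)$, so its perimeter is at most $Cb|S_h|/h$. Hence $\int_{S_h}\tr w\le Cb^2|S_h|/h$. The last term of \eqref{divV2} thus has mean value at most $Cb\diam S_h\le Ch^{2\gamma}$.
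\end{proof}

\begin{proof}[Proof of Theorem~\ref{size}]
The mixed Hessian $L^tL^*/h$ of $\hat c$ at $0$ is bounded, and $|S_h|\asymp|S_h^*|$ by Lemma~\ref{l:rect}. Hence $|S_h|\le Ch^{n/2}$.

For small $r$ put $\chi=(1-\Psi/r)_+^2$ and $k=\frac2r(1-\Psi/r)_+$, extended by zero outside the section of Lemma~\ref{l:psi}. Let
\[
I_0(r)=\int_\Omega\chi,\qquad I_2(r)=\int_\Omega|x|^2\chi.
\]
Then $rI_0'=\int k\Psi$ and $rI_2'=\int|x|^2k\Psi$. By Lemma~\ref{l:psi} and \eqref{dilate}, $I_0\asymp|S_r|$ and $I_2\asymp(\diam S_r)^2I_0$, and $|x|\le C\diam S_r$ on the support of $\chi$.

We have $V\cdot\nabla\Psi=\Psi+w(V,V)$. The divergence theorem for $\chi V$ and Lemma~\ref{l:div} give
\begin{equation}\label{mono1}
\int k(\Psi+w(V,V))+P\le(n+Cr^\gamma)I_0,
\end{equation}
where
\[
P=\int_\Omega\chi\,(n-\dv V)_++\int_{\partial\Omega}\chi\,V\cdot\nu\ge0.
\]
Put $\bar V=(DT)^{-1}V^*$, so that $w(V,\bar V)=\Psi$. On the support of $\chi$ the Jacobian of $T$ is constant up to a factor $1+O(e(r))$, where $e(r)=r^\gamma+\omega(Cr^\gamma)$. So the dual of \eqref{mono1}, pulled back by $T$, gives
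\[
\int k(\Psi+w(\bar V,\bar V))\le(n+Ce)I_0.
\]
Define $\mathcal D\ge0$ by $\mathcal DI_0=P+\int k\,w(V-\bar V,V-\bar V)$. Adding the two inequalities yields
\[
4rI_0'+\mathcal DI_0\le(2n+Ce)I_0.
\]
Since $e$ is Dini, integration up to a fixed $r_0$ gives
\[
\int_r^{r_0}\mathcal D(s)\frac{ds}s\le C+4\log\frac{I_0(r)}{r^{n/2}}\le C'.
\]
In particular $I_0\asymp r^{n/2}$.

Now apply the divergence theorem to $|x|^2\chi V$. By \eqref{Z}, $V=x+O(r^\gamma|x|)$ on its support, so
\[
\int|x|^2k(\Psi+w(V,V))\ge(n+2-Cr^\gamma-C\mathcal D)I_2.
\]
Here $w(V,V)=\Psi+w(V,V-\bar V)$, and $\int k|w(V,V-\bar V)|\le C\sqrt{\mathcal D}\,I_0$ by \eqref{mono1}. Therefore
\[
2rI_2'\ge\big(n+2-C(r^\gamma+\mathcal D+\sqrt{\mathcal D})\big)I_2.
\]
By the Cauchy--Schwarz inequality, $\int_r^{r_0}\sqrt{\mathcal D}\,ds/s\le C\sqrt{|\log r|}$. Hence
\[
I_2(r)\le Cr^{1+n/2}e^{C\sqrt{|\log r|}}.
\]
This bounds $\diam S_r$. The bound for $S_r^*$ is the dual statement.
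\end{proof}

\section{$C^2$ Estimates}\label{s:c2}
For $0<\beta<1$ and $0<r\le1$ let
\[
\omega_\beta(r)=r^\beta+\int_0^r\frac{\omega(s)}s\,ds+r^\beta\int_r^1\frac{\omega(s)}{s^{1+\beta}}\,ds.
\]

\begin{thm}\label{c2}
Let $c$ be smooth, and let $u\in C^3(\Om)$ be admissible and satisfy \eqref{J}. Then $C^{-1}I\le w\le CI$, and
\[
|\nabla^2u(x)-\nabla^2u(x')|\le C\omega_\beta(|x-x'|)\qquad\text{for }|x-x'|\le1.
\]
The constant depends only on $c,\Omega,\Omega^*,M,\omega,\beta$.
\end{thm}
\begin{proof}
Fix $\delta_0$ much smaller than the constant $\delta$ of Lemma~\ref{l:pert}. Call a height $h$ \emph{good} if, in the original coordinates,
\[
(1-\delta_0)w(x_0)\le w(x)\le(1+\delta_0)w(x_0)\qquad\text{for all }x_0\in\Om,\ x\in S_h(Tx_0).
\]
For each $u$, all sufficiently small heights are good. We claim that a uniform height is good. If not, there are solutions $u_j$ and heights $h_j\to0$ such that $h_j/4$ is good, while the condition for $h_j$ fails at some base point. Normalize at that point and that height.

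\emph{The limit.} By Theorem~\ref{size}, the bounded matrix $L^tL^*/h$ has determinant bounded away from zero. So we may take $L^*=hL^{-t}$, and $\|(L/\sqrt h)^{\pm1}\|\le C_\epsilon h^{-\epsilon}$ for every $\epsilon>0$. It follows that, along a subsequence and locally in every $C^k$:
\begin{itemize}
\item $\hat c_j\to x\cdot y$, by \eqref{normal};
\item the normalized domains converge to sets $H$ and $H^*$, each of which is $\R^n$ or a half-space;
\item the nonlinear change of the variable $x$ made in Section~\ref{s:size} converges to the identity.
\end{itemize}
The normalized Jacobians converge locally uniformly to a positive constant.

Tameness of $c$ at the height $u(x)$ gives $x\cdot\nabla u\le Cu$. As $\nabla\hat u_j$ is bounded on the normalized section, this shows that the $\hat u_j$ are locally uniformly bounded. By \eqref{cbound} and \eqref{dilate} so are the maps $\hat T_j$, and dually their inverses. Locally, $\nabla\hat u_j=\hat T_j+o(1)$ and $\nabla^2\hat u_j=\hat w_j+o(1)$. So a subsequence of $\hat u_j$ converges to a convex function $\bar u$ on $H$, with gradients converging almost everywhere, and $\nabla\bar u$ pushes a constant multiple of Lebesgue measure on $H$ to Lebesgue measure on $H^*$. By the dual of \eqref{super}, $\bar u$ grows superlinearly.

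Suppose that $H^*$ is a half-space with inner normal $e^*$. Then $\bar u$ grows at most linearly in the direction $-e^*$. So $H$ is a half-space whose inner normal $e$ satisfies $e\cdot e^*>0$. Dually, if $H$ is a half-space then so is $H^*$. In this case, dual linear changes of $x$ and $y$, followed by translations, make both sets equal to $\{x_n>0\}$. The even reflection of $\bar u$ is then convex.

In either case we obtain a convex function on $\R^n$ whose gradient pushes a multiple of Lebesgue measure to Lebesgue measure. It is an Alexandrov solution of $\det\nabla^2\bar u=\mathrm{const}$, and so it is quadratic by the J\"orgens--Calabi--Pogorelov theorem \cite{Fi}. After multiplying $L$ by a fixed matrix we may assume that $\nabla^2\bar u=I$, and hence that $H^*$ is a translate of $H$.

\emph{Convergence of the Hessians.} Undo the nonlinear change of $x$, which does not affect the limit. For $\hat x$ in a bounded set, the section of height $h_j/4$ centered at $\hat x$ contains the part of the domain in a ball of fixed radius about $\hat x$. On that set $\hat w_j$ is within a factor $1\pm\delta_0$ of $\hat w_j(\hat x)$. Since $\hat w_j\to I$ in the sense of distributions, we get
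\[
|\nabla^2\hat u_j-I|\le C(n)\delta_0
\]
on bounded sets, for large $j$.

Flatten the boundary by maps that converge smoothly to a rigid motion. On bounded sets the equation becomes
\[
\log\det(\nabla^2v-A_j(x))=k_j(x),
\]
where $A_j\to0$ in the Lipschitz norm and $k_j$ has modulus $C(\omega(r)+r)$. The boundary condition becomes $v_n=G_j(x',\nabla'v)$, where $G_j$ converges smoothly to a constant. Lemma~\ref{l:pert} applies, with
\[
F(x,P)=\tr P-\log\det(P-A_j(x))+k_j(x).
\]
So the Hessians are equicontinuous, and $\hat w_j\to I$ uniformly on bounded sets. This contradicts the choice of the base points and proves the claim.

\emph{Conclusion.} Thus $w$ varies by a factor at most $1\pm\delta_0$ on balls of a fixed radius. Since $\int_\Omega\tr w\le C$ and $\det w\asymp1$, we get $C^{-1}I\le w\le CI$. Write the boundary condition as $\bar G(x,\nabla u)=0$, with $\bar G=\varrho^*\circ Y$. Tangential differentiation shows that $w\,\bar G_p$ is parallel to $\nu$. Around any point $x_0$, make a linear change so that $w(x_0)=I$, subtract $c(\cdot,Tx_0)$, and dilate by a fixed large factor. If $x_0\in\partial\Omega$, then $\bar G_p$ is now normal to the boundary at $x_0$. So Lemma~\ref{l:pert} applies as above and gives the modulus $C\omega_\beta$.
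\end{proof}

\section{Long Time Existence and Convergence}
We now prove parts (1)--(3) of Theorem~\ref{main}. Part (4) is proved in Appendix~\ref{a:ex}.

\medskip\noindent\emph{Uniqueness.}
Let $u,\tilde u$ be weak solutions, $z=u-\tilde u$, and $m(t)=\max z(\cdot,t)$. Fix $t>0$. For almost every $y$, adding the two maximality inequalities gives $z(T^*_uy)\le z(T^*_{\tilde u}y)$. Hence $\MA[u](E)\le\MA[\tilde u](E)$ for every set $E=\{z(\cdot,t)>k\}$. If such a set is nonempty it has positive $\mu$-measure, so it contains a point where $\dot z\le0$. Letting $k\uparrow m(t)$, we find a maximum point of $z(\cdot,t)$ where $\dot z\le0$. Thus the upper left Dini derivative of the continuous function $m$ is nonpositive, and $m(t)\le m(0)$. Exchanging $u$ and $\tilde u$ proves uniqueness.

\medskip\noindent\emph{Proof of (1).}
Choose smooth positive probability densities $f_j\to f$ and $g_j\to g$ in $L^1$ which satisfy \eqref{dens} with some $\varepsilon_j>0$ and a fixed constant. To do so, mollify $f/(\varrho+\varepsilon)^a$, multiply by $(\varrho+\varepsilon_j)^a$ with $\varepsilon_j\to\varepsilon$, and normalize; treat $g$ likewise. Choose smooth positive probability densities $f_j^0$ converging weakly to $\MA[u_0]$. Theorem~\ref{smooth}(a) gives admissible potentials $u_{0,j}$ for the pairs $(f^0_j,g_j)$. By Remark~\ref{r:stab}, after adding constants, $u_{0,j}\to u_0$ uniformly. Let $u_j$ be the regular solution with data $f_j,g_j,u_{0,j}$.

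By Lemma~\ref{l:speed} the $u_j$ are equicontinuous up to $t=0$, and $|\udot_j|\le M(\tau)$ for $t\ge\tau/2$. Apply Theorem~\ref{holder} with initial time $\tau/2$. It bounds $\udot_j$ in a H\"older norm on $\Om\times[\tau,\infty)$. Lemma~\ref{l:hol} bounds $T_j$, $T_j^{-1}$ and $\nabla u_j$ in a H\"older norm in $x$. By interpolation $\nabla u_j$ is also H\"older continuous in $t$. A subsequence therefore converges to a function $u$ with the same bounds for every $\tau>0$. By Remark~\ref{r:stab} it is a weak solution.

The $L^2(\mu)$ decay in Lemma~\ref{l:speed} passes to the limit. Since $\mu(B_r(x))\ge r^{n+a}/C$ for $x\in\Om$ and $r\le1$, interpolation with the H\"older bound shows that $\udot$ decays exponentially in the uniform norm. So $u(\cdot,t)$ converges uniformly and exponentially to a $c$-convex function $u^\infty$, and $\MA[u^\infty]=\mu$. A further interpolation, with a smaller exponent, gives the stated estimate.

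\medskip\noindent\emph{Proof of (2).}
Now $a=a^*=0$, and we choose $f_j,g_j$ converging uniformly, with a common Dini modulus. At each time
\[
\log J_j=\udot_j+\log f_j-\log g_j\circ T_j.
\]
The functions $\udot_j$ and $T_j$ are uniformly H\"older continuous for $t\ge\tau$, so \eqref{J} holds uniformly in $j$ and $t\ge\tau$. Theorem~\ref{c2} gives two-sided bounds on $w_j$ and a modulus of continuity in $x$ for $\nabla^2u_j$. Since $u_j$ is Lipschitz in $t$, interpolation gives a modulus in $t$ as well. These bounds pass to $u$. Thus $u$ is a classical solution with admissible time slices. These slices are precompact in $C^2(\Om)$ for $t\ge\tau$, so they converge to $u^\infty$ in that norm.

If $u_0$ is admissible with Dini continuous Hessian, then $\MA[u_0]$ has a positive Dini continuous density. We choose the $f_j^0$ converging uniformly to it, with a common Dini modulus. Then $\udot_j(\cdot,0)=\log(f_j^0/f_j)$ has a uniform bound and a uniform Dini modulus. By Theorem~\ref{holder} the same is true of $\udot_j$ on $\Om\times[0,\infty)$, and the preceding argument works with $\tau=0$.

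\medskip\noindent\emph{Proof of (3).}
Choose $f_j,g_j$ bounded in $C^\alpha$, and likewise $f_j^0$ in the case $\tau=0$. Let $\Theta_j$ be the optimal map from $f_j$ to the constant density on $\Omega^*$. By Theorem~\ref{c2} these maps are uniformly bi-Lipschitz, with equicontinuous derivatives. In the variable $\Theta_j(x)$, equation \eqref{lin} becomes
\[
\dot\sigma=\dv(\mathbf a_j\nabla\sigma)\ \text{ in }\Omega^*,\qquad \mathbf a_j\nabla\sigma\cdot\nu^*=0\ \text{ on }\partial\Omega^*,
\]
where $\mathbf a_j=D\Theta_j\,w_j^{-1}(D\Theta_j)^t$. By the proof of (2), these coefficients are uniformly elliptic and equicontinuous for $t\ge\tau/2$. The classical estimate for continuous coefficients, obtained by freezing them, holds with every exponent below one (see \cite{Li}). It bounds $\udot_j$ in $C^{\alpha,\alpha/2}(\Om\times[\tau,\infty))$. This includes $\tau=0$, since the initial values are then bounded in $C^\alpha$.

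As $T_j$ is Lipschitz, $\log J_j$ is bounded in $C^\alpha$. Theorem~\ref{c2} with $\beta>\alpha$ bounds $u_j(\cdot,t)$ in $C^{2,\alpha}(\Om)$. The difference $u_j(\cdot,t)-u_j(\cdot,s)$ is $O(|t-s|)$ in $C^\alpha$ and bounded in $C^{2,\alpha}$, so it is $O(|t-s|^{\alpha/2})$ in $C^2$. This is the required Schauder bound. Interpolation with (1) gives exponential convergence in $C^{2,\alpha'}$. \qed

\appendix
\section{A Perturbation Lemma}
\begin{lemma}\label{l:pert}
For $0<\beta<1$ there is $\delta=\delta(n,\beta)>0$ with the following property. Let $v\in C^2(\overline{B_2^+})$ satisfy $\|v\|_{C^2}\le C_0$ and
\[
\Delta v=F(x,\nabla^2v)\ \text{ in }B_2^+,\qquad v_n=G(x',\nabla'v)\ \text{ on }\{x_n=0\}.
\]
Assume that, on convex sets containing the values of $\nabla^2v$ and $\nabla'v$,
\[
|F(x,P)-F(\tilde x,\tilde P)|\le\delta|P-\tilde P|+C_0\big(\omega(|x-\tilde x|)+|x-\tilde x|\big),
\]
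$\|G\|_{C^2}\le C_0$ and $|G_p|\le\delta$, where $\omega$ is a Dini modulus. Then on $B^+_{1/2}$,
\[
|\nabla^2v(x)-\nabla^2v(\tilde x)|\le C(n,\beta,C_0)\,\omega_\beta(|x-\tilde x|).
\]
The same holds in a full ball, without the boundary condition.
\end{lemma}
\begin{proof}
Let $O=B_r(x_0)\cap\{x_n>0\}$, with $x_0\in\overline{B_1^+}$ and $r\le1$. Let $E(r)$ be the root mean square over $O$ of $\nabla^2v$ minus its mean. On $O$ we can write $\Delta v$ as a constant plus $F_1$, and $G(x',\nabla'v(x))$ as an affine function plus $G_1$, in such a way that $F_1$ and $\nabla G_1$ have root mean square at most $C(n)\delta E(r)+C(\omega(r)+r)$.

Extend $F_1$ and $G_1$ to the half-space, keeping the $L^2$ norms of $F_1$ and $\nabla G_1$ comparable. Solve $\Delta v_1=F_1$, $\partial_nv_1=G_1$ there, with
\[
\|\nabla^2v_1\|_{L^2}\le C(n)\big(\|F_1\|_{L^2}+\|\nabla G_1\|_{L^2}\big).
\]
Up to a quadratic polynomial, $v-v_1$ is harmonic in $O$ with zero Neumann data on the flat part. The mean oscillation of its Hessian therefore decays linearly with the radius. For $0<\theta<\frac14$ we conclude that
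\[
E(\theta r)\le C(n)\big(\theta+\theta^{-n/2}\delta\big)E(r)+C\theta^{-n/2}(\omega(r)+r).
\]
Choose $\theta$, and then $\delta$, so that the first coefficient is at most $\theta^\beta$. Iteration gives $\sum_{k\ge0}E(\theta^kr)\le C\omega_\beta(r)$. Comparing the means of $\nabla^2v$ over these sets gives the conclusion.
\end{proof}

\section{Construction of the Counterexample}\label{a:ex}
That continuity of the density does not give a $C^2$ potential is known from \cite{Wa}. We need an example for each modulus $\omega$ that is not Dini.

Average $\omega(rs)$ against a smooth bump in $s\in[\frac12,1]$, and cut off. This gives a smooth function $\tilde\omega$ on $(0,\infty)$ which vanishes for $r\ge\frac12$, satisfies $\tilde\omega\ge\omega/2$ near $0$, and has
\[
0\le\tilde\omega\le\omega,\qquad r|\tilde\omega'|+r^2|\tilde\omega''|\le C\omega.
\]
Let $\theta(r)=\epsilon\int_r^1\tilde\omega(s)s^{-1}ds$, which tends to infinity as $r\to0$. Let $Q_0=\mathrm{diag}(2,\frac12,1,\dots,1)$, and let $Q(r)$ be its conjugate by the rotation through the angle $\theta(r)$ in the first two variables. Put
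\[
v(x)=\tfrac12x\cdot Q(|x|)x,\qquad u_0(x)=\tfrac12x\cdot Q_0x,\qquad\Omega=B_1,\qquad\Omega^*=Q_0B_1.
\]
For $x\ne0$ we have $\nabla^2v=Q(|x|)+E(x)$, where
\[
|E|+|x||\nabla E|+|x||Q'(|x|)|\le C\epsilon\,\omega(|x|).
\]
For small $\epsilon$, the function $v$ is uniformly convex and $C^{1,1}$. It equals $u_0$ for $|x|\ge\frac12$. So $\nabla v$ is the optimal map from $f=\det\nabla^2v/|B_1|$ on $\Omega$ to $g=1/|B_1|$ on $\Omega^*$.

Since $\det Q=1$, we have $|f-|B_1|^{-1}|+|x||\nabla f|\le C\epsilon\,\omega(|x|)$. By the concavity of $\omega$, the density $f$ is positive and has modulus $\omega$ when $\epsilon$ is small. By part (1) of Theorem~\ref{main} and Remark~\ref{r:stab}, the flow starting at $u_0$ converges uniformly to $v$ plus a constant. But $\nabla^2v$ has no limit at the origin, because $\theta\to\infty$. This proves part (4). \qed

\end{document}
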